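# Absence of Discontinuous Depinning from a Rough Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depinning of a 2D interface from a random self-affine wall has been reported to become first order when the roughness exponent $\zeta_S$ exceeds $1/2$. We prove that, in the lattice model for which this was reported, the contact fraction vanishes continuously at every temperature, for $\zeta_S$ on either side of $1/2$. The companion hierarchical model, with roughness parameter $\Delta$, has no first-order regime either, and hence no tricritical point at $\Delta=1/2$. Its order changes instead at the golden mean $\Delta_*=(\sqrt5-1)/2$. The transition is of infinite order for $3-2\sqrt2\le\Delta<\Delta_*$, and is continuous but of finite order for $\Delta>\Delta_*$.

---

An interface bound to an attractive substrate is released when the attraction falls below a threshold. On a flat substrate in 2D, with short-range forces, this transition is continuous [1]. Frozen impurities tend to smooth transitions, by the mechanism of Imry and Ma and of Aizenman and Wehr [2]. For random contact energies this is a theorem of Giacomin and Toninelli [3]. Lacoin [4] found its limit: if an excursion of length $L$ has weight $\exp(-L^a)$ with $a>1/2$, a first-order transition survives the disorder.

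Disorder in the *shape* of the substrate has been thought to act in the opposite direction. Giugliarelli and Stella [5] studied a lattice interface above a random self-affine wall. From transfer matrix data they concluded that the contact fraction jumps when $\zeta_S>1/2$, and in a hierarchical model they placed the associated tricritical point at $\Delta=1/2$. Further numerical work [6,7] and a replica renormalization argument [8] supported this picture, against an earlier continuum calculation by Li and Kardar [9]. On the rigorous side, the probability of staying above a quenched random-walk wall has been analyzed [10], and wetting of such a wall was proposed as an open problem [11]. We know of no previous proof of the order of the transition in either model of Ref. [5].

In this Letter we prove that neither model has a first-order transition. If the contact fraction were positive at threshold, the free energy of a stretch of wall would fluctuate like a Brownian motion without upward drift. This is impossible, because a valley of any size can be bridged at logarithmic cost. For the hierarchical model we also obtain power-law bounds and locate a true threshold, which separates infinite from finite order.

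We use the randomized Mandelbrot wall [12] of Ref. [5], described in the Appendix of Ref. [6]. Fix even integers $p,q$ with $2\le p\le q-4$. A *generator* is a uniformly random sequence $\alpha_1,\dots,\alpha_q=\pm1$ with sum $p$. A block of level 0 and sign $s$ is a single step $S_{x+1}-S_x=s$. A block of level $j$ and sign $s$ consists of $q$ blocks of level $j-1$ with signs $s\alpha_1,\dots,s\alpha_q$. Every block uses an independent generator.

A level-$j$ block has length $q^j$ and rises by $sp^j$. Its heights differ from those of its ends by at most $qp^j$. Thus $\zeta_S=\ln p/\ln q$, and these values are dense in $(0,1)$. The wall is a level-$j$ block on $[0,L]$, $L=q^j$, with a fair random sign. Reflection of the $x$ axis exchanges the laws of the two signs. Hence a reflection-invariant quantity, evaluated on the blocks of one level, gives i.i.d. variables that are independent of the higher levels.

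The interface has integer heights $h_x\ge S_x$ with steps $0,\pm1$, step fugacity $0<\omega<1$ and contact fugacity $k\ge1$. After division by the bulk weight, the steps have probabilities $t(0)=1/(1+2\omega)$ and $t(\pm1)=\omega/(1+2\omega)$. A *contact* is a site with $h_x=S_x$. Summing over paths with contacts at $x$ and $y$, let

$$Z(x,y)=e^{W(x,y)}=\sum_h\ \prod_{x<z\le y}t(h_z-h_{z-1})\,k^{\mathbf 1(h_z=S_z)} .$$

We write $\mu_{[x,y]}$ for the corresponding Gibbs measure and $\mu=\mu_{[0,L]}$. The symbols $\mathbb E,\mathbb P,\|\cdot\|_r$ refer to the disorder. The constants $c,C>0$ may change from line to line but never depend on $j$. For $x<y<z$,

$$W(x,z)-W(x,y)-W(y,z)=-\ln\mu_{[x,z]}(y\text{ is a contact})\ge0. \tag{1}$$

A walk with steps $t$ stays above or at its starting height and returns to it at time $n$ with probability at least $cn^{-3/2}$. Therefore

$$W(x,y)\ge-\tfrac32\ln(y-x)-C\quad\text{if } S_x=S_y \text{ and } S\le S_x \text{ on } [x,y]. \tag{2}$$

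For arbitrary $x,y$ we have $W(x,y)\ge-Cp^j$. To see this, climb to the highest level of the wall, travel above it and descend; if the interval is too short for that, follow the wall.

By (1), $q^{-j}\mathbb EW(0,q^j)$ increases to a limit $f(k)\ge0$, the excess free energy. Freeing the right end does not change $f$, since the free partition function is at most $\sum_xZ(0,x)\le(L+1)e^{Cp^j}Z(0,L)$. The function $f$ is convex in $\ln k$, vanishes at $k=1$ and is positive for large $k$. Let $k_c$ be its largest zero. The contact fraction $P_0(k)$ is the right derivative of $f$ with respect to $\ln k$.

**Theorem 1.** *For all $0<\omega<1$ and all even $p,q$ with $2\le p\le q-4$, one has $P_0(k)\to0$ as $k\downarrow k_c$.*

One moment inequality serves both models. For i.i.d. $Y^{(1)},\dots,Y^{(q)}\ge0$ and an integer $r\ge2$,

$$\|Y^{(1)}+\dots+Y^{(q)}\|_r\le q^{1/r}\|Y\|_r+C\,\mathbb EY .$$

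Indeed, by log-convexity of moments, each mixed term in the expansion of the $r$th power has mean at most $\|Y\|_r^{r-1}\mathbb EY$. If $Y_{n+1}\ge0$ is bounded by a constant $e_n\ge 0$ plus the sum of $q$ independent copies of $Y_n$, iteration gives

$$\|Y_n\|_r\le q^{n/r}\|Y_0\|_r+C\sum_{i<n}q^{(n-i)/r}(\mathbb EY_i+e_i). \tag{3}$$

We prove Theorem 1 by contradiction, in five steps.

*(i) Monotonicity.* Since $t$ is log-concave, the Gibbs measures satisfy the FKG lattice condition [13] for the pointwise order of paths. A contact is a decreasing event. Conditioning on contacts therefore lowers the path stochastically and makes other contacts more likely. In particular, the path under $\mu$ can be coupled to lie above independent paths pinned at the ends of all level-$i$ blocks.

It follows that the mean contact fraction $\rho_j(k)$ of a level-$j$ block decreases with $j$. Integrating in $\ln k$ gives $P_0(k)\le\rho_i(k)$ for every $i$. As $P_0$ is right continuous, it suffices to show that $\rho=\lim_j\rho_j(k_c)$ is zero. We set $k=k_c$ and assume $\rho>0$.

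Fix $\ell$, and consider the fractions of contacts in the $q^\ell$ blocks of level $j-\ell$, under the joint law of wall and path. For any fixed $i$, the coupling bounds each fraction by an average of i.i.d. variables of mean $\rho_i$. Its excess over $\rho_i$ thus tends to zero in mean as $j\to\infty$. But the average of the fractions has mean at least $\rho$. Since $\rho_i\to\rho$, each fraction tends to $\rho$ in probability. Hence, for a set of walls whose probability tends to one,

$$\mu(\text{every block of level } j-\ell \text{ contains a contact})\ge\tfrac12 . \tag{4}$$

*(ii) The interface feels local changes of the wall.* First, changing a block of length $n$ while keeping its sign changes $W(0,L)$ by at most $Cn$. For given interface heights at the ends of the block, the highest path joining them, if there is one, is allowed by either wall. So the two block weights either both vanish or both lie in $[t(1)^n,k^n]$.

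We need a bound in the other direction. Call a level-2 block a *cell*. Since $q-p\ge4$, a cell of either sign can contain a zigzag with heights $1,0,1,0,1,0,1$, up to a shift, on seven sites that we label $0,\dots,6$. For this, use the last four steps of its first level-1 block and the first two steps of the second. Fix the other steps of the cell once and for all.

Each dent at sites $1,3,5$ may be turned into a peak of height 2. This gives eight shapes $\sigma\in\{0,1\}^3$, all of positive probability. If a cell is given shape $\sigma$, the partition function becomes

$$Z_\sigma=\sum_{m,m'\ge1}U(m)\,T_\sigma(m,m')\,V(m').$$

Here $U$ and $V$ are the weights of the parts ending at site 0 and starting at site 6, and $T_\sigma$ is the weight of the zigzag.

We claim that for any finitely supported $U,V\ge0$ with $U(1)V(1)>0$, the eight numbers $Z_\sigma$ are not all equal. For $k=1$ this is clear, because a peak only removes paths. For $k>1$, let $u^a(m)$ be the weight of the part ending at height $m$ at site 2 when $\sigma_1=a$. Define $v^b(m)$ symmetrically at site 4 for $\sigma_3=b$. Then

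$$Z_{a1b}-Z_{a0b}=\sum_{y=0}^2e_y\Big[\sum_{m=1}^3t(y-m)u^a(m)\Big]\Big[\sum_{m=1}^3t(y-m)v^b(m)\Big],$$

with $(e_0,e_1,e_2)=(-k,-1,k-1)$. The matrix $t(y-m)$ is triangular with nonzero diagonal, so this is a nondegenerate bilinear form on $\mathbb R^3$. Such a form cannot vanish on a product of two planes.

If all four differences vanish, we may therefore assume by symmetry that $u^1(m)=\lambda u^0(m)$ for $m\le3$. Height 3 at site 2 can be reached from height 2 at site 1, whose weight the peak multiplies by $k$. It cannot be reached from heights 0 or 1. Hence $u^1(3)>u^0(3)>0$, and $\lambda>1$. Since $u^1=u^0$ for $m>3$, we get $Z_{100}>Z_{000}$, which proves the claim.

Write $Z_{\mathbf 0}=Z_{000}$. Suppose that in this shape sites 0 and 6 are both contacts with Gibbs probability at least $\eta$. Then $Z_{\mathbf 0}\le CU(1)V(1)/\eta$. For $m\le7$ we also have $Z_{\mathbf 0}\ge cU(m)V(1)$ and $Z_{\mathbf 0}\ge cU(1)V(m)$. So the ratios $U(m)/U(1)$ and $V(m)/V(1)$, $m\le7$, lie in a compact set. The difference $T_\sigma-T_{\mathbf 0}$ vanishes unless $m,m'\le7$. The claim and compactness now give

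$$\max_\sigma|\ln(Z_\sigma/Z_{\mathbf 0})|\ge c(\eta)>0. \tag{5}$$

This hypothesis holds, with a fixed $\eta$, for a positive mean fraction of the cells. Call a site *good* if its contact probability under $\mu$ is at least $\rho/2$. Good sites have mean density at least $\rho/2$. Among blocks of a fixed length $K\ge12q^2/\rho$, a mean fraction at least $\rho/4$ therefore contain $3q^2$ good sites or more. Such a block has a cell with a good site on each side. By FKG both sites are contacts with probability at least $\rho^2/4$. Now give that cell the shape $\mathbf 0$ and make the path follow the wall between the two sites. Both operations change weights by bounded factors, so the hypothesis of (5) holds.

*(iii) Fluctuations.* Choose a cell uniformly. Let $D^{(i)}$ be the vector $(\ln Z_\sigma/Z_{\mathbf 0})_\sigma$, computed with the path pinned at the ends of the level-$i$ block containing that cell. We use the maximum norm. By (5), $\mathbb E|D^{(i)}|\ge c_1>0$ for all large $i$.

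The ratio $Z_\sigma/Z_{\mathbf 0}$ is a thermal average, in shape $\mathbf 0$, of a function of $\min(h,3)$ at sites $1,3,5$. This function is a linear combination of bounded increasing functions. By (i), the thermal average of each of these increases with $i$ for every wall, so it is Cauchy in mean. The ratios are bounded away from zero. We may therefore fix $i$ so that $\mathbb E|D^{(j)}-D^{(i)}|\le c_1/2$ for all $j\ge i$.

Condition on the signs of the level-$i$ blocks, which makes these blocks independent. Let $w_b$ be the conditional mean of $W(0,L)$ given, in addition, the configuration of block $b$. Take $b$ to contain the chosen cell. Given these data and the position of the cell, $D^{(i)}$ is determined. So the conditional mean of $D^{(j)}$ has mean norm at least $c_1/2$.

Each component of that conditional mean is a difference of two values of $w_b$. It is thus bounded by $C(i)$ times the conditional standard deviation of $w_b$. Put $Y=W(0,L)-\mathbb E[W(0,L)\mid\text{signs}]$. The centered $w_b$ are orthogonal projections of $Y$ on mutually orthogonal subspaces, so

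$$\mathbb EY^2\ge\sum_b\mathbb E\,\mathrm{Var}(w_b\mid\text{signs})\ge cL .$$

The bounded differences in (ii) and Azuma's inequality give $\mathbb EY^4\le CL^2$. Hence $\mathbb E|Y|\ge c\sqrt L$ by Hölder's inequality. Let $A_j$ be the maximum of $|W(x,y)|$ over subintervals of a level-$j$ block, and $a_j=\mathbb EA_j$. We have shown that

$$a_j\ge cq^{j/2}\quad\text{for large } j. \tag{6}$$

*(iv) A Brownian limit.* The variable $A_{j+1}$ is at most $C(j+1)$ plus the sum of the $q$ copies of $A_j$ in its sub-blocks. The lower bound on $W$ needed for this is (1). For the upper bound, classify paths by their first and last contact in each sub-block, and bound the weight of each connecting excursion by $k$.

By (6) there are infinitely many $j$ such that $a_i\le q^{2(i-j)/5}a_j$ for all $i\le j$. We keep only these $j$. Then (3) with $r=4$ gives

$$\|A_{j-\ell}\|_4\le Cq^{-2\ell/5}a_j,\qquad\|A^*_\ell\|_4\le Cq^{-3\ell/20}a_j, \tag{7}$$

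where $A^*_\ell$ is the largest value of $A_{j-\ell}$ among the $q^\ell$ blocks of that level.

Let $J=\max_x[-\ln\mu(x\text{ is a contact})]$. By FKG, $J$ bounds the right side of (1) in every subinterval. For $u<x<v$, the probability that $u,v$ are consecutive contacts is at most

$$k\,\frac{Z(0,u)Z(v,L)}{Z(0,L)}\le k\,e^{-W(u,x)-W(x,v)}\,\mu(x\text{ is a contact}).$$

On the event in (4), consecutive contacts lie within two adjacent blocks, and then $W(u,x)+W(x,v)\ge-3A^*_\ell$. Summing over $u,v$ shows that $J\le3A^*_\ell+Cj$ for walls satisfying (4). As $\ell$ is arbitrary, (6) and (7) imply that $J/a_j\to0$ in probability.

For $\tau\in[0,1]$, let $a_j\beta(\tau)$ be the sum of $W$ across those level-$(j-\ell)$ blocks that lie in $[0,\tau L]$. Repeated use of (1) gives

$$\max_{x\le y}\big|W(x,y)/a_j-\beta(y/L)+\beta(x/L)\big|\le(q^\ell J+3A^*_\ell)/a_j. \tag{8}$$

Let $\ell\to\infty$ with $j$, slowly enough that the right side tends to zero in probability.

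The increments of $\beta$ are i.i.d. Their mean is nonpositive because $f(k_c)=0$. By (7), the sum of their fourth moments is $O(q^{-3\ell/5})$. The variable $\beta(1)$ is tight by (7) and (8), so Lyapunov's central limit theorem forces its variance and mean to stay bounded. Along a subsequence they converge to some $v\ge0$ and $-d\le0$.

By the invariance principle for triangular arrays [14], $\beta$ converges in law, in the uniform norm, to $\sqrt v\,\mathcal B(\tau)-d\tau$, where $\mathcal B$ is a standard Brownian motion. This limit is not identically zero, since $A_j/a_j$ has mean one and bounded fourth moment.

*(v) A valley.* With a fixed positive probability, the first two blocks of level $j-1$ have signs $-,+$. This event is independent of $\beta$. On it, the wall at $L/q$ lies $p^{j-1}$ below $S_0$. Let $x$ be the last site before $L/q$, and $y$ the first site after it, where the wall has height $S_0$. By (2) and (6),

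$$W(x,y)\ge-Cj=-o(a_j).$$

Fix $i$ with $qp^{-i}<1/p$. The height bound for blocks places $x/L$ in $I=[0,q^{-1}-q^{-i}]$ and $y/L$ in $I'=[q^{-1}+q^{-i},2q^{-1}]$. These intervals are a positive distance apart, and $(v,d)\ne(0,0)$. So, with probability bounded away from zero, $\beta(\tau')-\beta(\tau)\le-c$ for all $\tau\in I$ and $\tau'\in I'$. By (8), $W(x,y)\le-ca_j/2$ then holds on the valley event with probability bounded away from zero. This contradiction proves Theorem 1. ∎

The argument for a jump in Ref. [8] rests on an effective repulsion caused by roughness. In terms of excursions, it amounts to a cost of order $L^{2\zeta_S-1}$ for leaving the wall over a distance $L$. That is the elastic cost between two *typical* points of the wall. The rims of a valley are not typical, and (2) applies to them at every scale. Physically this is the filling of wedges ahead of wetting [15], and it is why the first-order mechanism of Ref. [4] does not operate here. The prediction of Ref. [5] for 3D was extrapolated from the jump in 2D. Theorem 1 removes that premise, though it proves nothing about 3D itself.

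We now turn to the hierarchical model of Ref. [5], a polymer confined to one side of a random wall on the diamond lattice. At the critical bulk fugacity $\omega=1/2$, its partition function obeys

$$Z_0=k/2,\qquad Z_{n+1}=Z_nZ_n'+B/4. \tag{9}$$

Here $Z_n'$ is an independent copy of $Z_n$. The independent variable $B$ equals 0 with probability $\Delta\in(0,1)$ and 1 otherwise. We picture a level-$n$ unit as a binary tree with a variable $B$ at each internal node.

Put $X_n=\ln Z_n$, $m_n^\pm=\mathbb EX_n^\pm$ for the means of its positive and negative parts, and $\Sigma=X_n+X_n'$. Always $X_{n+1}\ge\Sigma$, with equality if $B=0$. If $B=1$, then $-\ln4\le X_{n+1}-\Sigma^+\le1$. Hence

$$m_{n+1}^-\le\Delta\,\mathbb E\Sigma^-+\ln4\le2\Delta m_n^-+\ln4,\qquad m_{n+1}^+\le\mathbb E\Sigma^++1\le2m_n^++1. \tag{10}$$

So $2^{-n}\mathbb EX_n$ increases to a limit $f\ge0$, and

$$f\le2^{-n}(m_n^++1),\qquad m_n^+\le m_n^-+2^nf. \tag{11}$$

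We define $k_c$ and $P_0$ as before and write $\delta=\ln(k/k_c)$. The recursion for $\mathbb EZ_n$ has the unstable fixed point $\gamma=(1+\sqrt\Delta)/2$, which gives $k_c\ge2\gamma$. Also $k_c\le2$, since $X_n\ge2^nX_0$. Constants below are uniform in $n$ and in $k\in[1,3]$.

**Theorem 2.** *Let $\Delta_*=(\sqrt5-1)/2$. The following hold for small $\delta>0$.*

*(a) For every $0<\Delta<1$ there is $\nu>1$ such that $f\le C\delta^\nu$. If $\Delta<\Delta_*$, one can take $\nu>2$.*

*(b) If $3-2\sqrt2\le\Delta<\Delta_*$, then $f\le C_\nu\delta^\nu$ for every $\nu$.*

*(c) If $\Delta>\Delta_*$, then $f\ge c\delta^{\nu'}$ for some finite $\nu'$.*

By convexity the same bounds hold for $P_0$, with exponents lowered by one. Thus $P_0$ has no jump for $\Delta>1/2$. It also does not vanish linearly for $\Delta<1/2$, as was inferred in Ref. [5].

Recursion (9) is related to those of Derrida, Hakim and Vannimenus [16] and of Derrida and Retaux [17]. Infinite order was proved for the integer-valued Derrida–Retaux model by Chen *et al.* [18]. From that work we take the idea of controlling a product of generating functions, although the exact identities used there are not available here. Fractional moments were used for hierarchical pinning in Ref. [19].

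The golden mean has a simple origin. Let $\varphi(s)=\Delta s^2+1-\Delta$, with smallest fixed point $g=\min\{1,(1-\Delta)/\Delta\}$. This is the probability that the cluster of $B=0$ nodes attached to the top of a very large unit is finite. Heuristically, losses accumulate along such clusters at the rate $(2\Delta)^n$, while gains that avoid them grow at the rate $(2g)^n$. The two rates agree at $\Delta_*$. The proof has five steps.

*(i) A bounded moment for $\Delta<\Delta_*$.* Take $k=k_c$. Since $2g>\max(1,2\Delta)$, we can choose $a<g$ and $b$ with $\max(1,2\Delta)<b<2a$. With probability $\varphi^{\circ i}(0)$, every path from the top meets a node with $B=1$ within $i$ levels, and then $X_n\ge-2^i\ln4$. For $n<i$ this bound always holds. As $\varphi^{\circ i}(0)\to g$, there is $K$ with $\mathbb P(X_n\ge-K)\ge a$ for all $n$.

For $x\ge0$,

$$(\Sigma-x)^+\ge(X_n-x-K)^+\mathbf 1(X_n'\ge-K)+(X_n'-x-K)^+\mathbf 1(X_n\ge-K).$$

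Iterating this, and using (10) and (11) with $f=0$, we find

$$\mathbb E(X_n-iK)^+\le(2a)^{-i}m_{n+i}^+\le Cb^n(b/2a)^i .$$

Thus $G_n(\theta)=\mathbb EZ_n^\theta\le Cb^n$ for some $\theta>0$. Since $G_{n+1}\ge G_n^2$, this forces $G_n(\theta)\le1$ for all $n$.

Let $\theta_*>0$ be the largest $\theta$ with this property. It is finite, because $k_c>1$ and $Z_n$ then diverges if all $B$ equal 1. Note that $c\le G_n(\theta)\le1$ for all $n$ and all $\theta\le\theta_*$.

*(ii) A subexponential product.* We claim that for each $\epsilon>0$ and all $\theta<\theta_*$ close enough to $\theta_*$,

$$\prod_{i<n}2G_i(\theta)\le Ce^{\epsilon n}. \tag{12}$$

Write $\theta=\theta_*-\eta$ with $\eta\le\theta_*/2$. There is $n_0$ with $G_{n_0}(\theta_*+\eta)>1$. By strict convexity, some $\theta_1\in[\theta_*,\theta_*+\eta)$ satisfies $G_{n_0}(\theta_1)=1$ and $\xi=G_{n_0}'(\theta_1)>0$.

Given a large $x$, choose $i$ with $2x\le2^i\xi<4x$, and put $n_1=n_0+i=O(\ln x)$. The variable $X_{n_1}$ is at least the sum of $2^i$ copies of $X_{n_0}$. Tilt each copy by $e^{\theta_1X_{n_0}}$. By the law of large numbers, the sum then lies in $(x,5x)$ with probability at least $1/2$. Undoing the tilt,

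$$\mathbb E[Z_{n_1}^\theta;X_{n_1}>x]\ge\tfrac12e^{-10\eta x}. \tag{13}$$

Let $\tilde G_i=\mathbb E[Z_i^\theta;-K\le X_i\le K']$, with $K$ and $K'$ to be chosen. Since $G_i(\theta_*)\le1$,

$$G_i(\theta)-\tilde G_i\le e^{-\theta_*K/2}+e^{-\eta K'}.$$

We may therefore choose $K$ independently of $\eta$, then $\eta\le\epsilon/(40K)$, and then $K'$, so that $\tilde G_i\ge e^{-\epsilon/2}G_i(\theta)$ for all $i$.

For $y\ge K'$, require one sub-unit to exceed $y+K$ and the other to lie in $[-K,K']$. The two ways of doing this are disjoint, so

$$\mathbb E[Z_{i+1}^\theta;X_{i+1}>y]\ge2\tilde G_i\,\mathbb E[Z_i^\theta;X_i>y+K].$$

Apply this $n$ times, starting from (13) with $x=K'+nK$. Since $G_{n_1+n}(\theta)\le1$, we obtain

$$\prod_{i=n_1}^{n_1+n-1}2G_i(\theta)\le Ce^{3\epsilon n/4}.$$

Shifting the range by $n_1=O(\ln n)$ costs at most a power of $n$. This proves (12).

*(iii) Parts (a) and (b) for $\Delta<\Delta_*$.* Suppose first that $\theta_*\le1$, and take $\theta<1$ as in (12). Let $d_n\ge0$ be the increase of $G_n(\theta)$ when $k_c$ is replaced by $k_ce^\delta$. The function $(y+\frac14)^\theta-y^\theta$ is decreasing, so

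$$d_{n+1}\le(2G_n(\theta)+d_n)\,d_n,\qquad d_0\le C\delta .$$

While the $d_i$ stay below $c\epsilon$, (12) gives $d_n\le C\delta e^{2\epsilon n}$. This remains valid up to $n=(2\epsilon)^{-1}\ln(1/\delta)-C$. At that level $m_n^+\le2/\theta$, and (11) yields $f\le C\delta^{(\ln2)/2\epsilon}$. As $\epsilon$ is arbitrary, the order is infinite.

Suppose instead that $\theta_*>1$. Then $\mathbb EZ_n$ is bounded at $k_c$, so $k_c=2\gamma$ and $G_n(1)=\gamma$. The same iteration with $\theta=1$ reads $d_{n+1}=(2\gamma+d_n)d_n$, and gives

$$f\le C\delta^\nu,\qquad\nu=\ln2/\ln(1+\sqrt\Delta).$$

This exponent exceeds 2 for $\Delta<3-2\sqrt2$.

It remains to exclude $\theta_*>1$ when $\Delta\ge3-2\sqrt2$, that is, when $\gamma^2\ge1/2$. If $1<\theta_*<2$, Jensen's inequality gives $G_i(\theta)\ge\gamma^{\theta_*}>1/2$ for $1\le\theta\le\theta_*$, contradicting (12). If $\theta_*\ge2$, the numbers $y_n=G_n(2)$ are bounded. But they satisfy $y_{n+1}=y_n^2+\text{const}$ with $y_1>y_0=\gamma^2\ge1/2$. Their increments are therefore positive and nondecreasing, which is again a contradiction.

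*(iv) Part (a) for $\Delta>1/2$.* Let $s_n=\|X_n\|_2$. The event $B=0$ gives $s_{n+1}^2\ge2\Delta s_n^2$, and $s_1\ge c$. Apply (3) to $|X_n|$, with $q=2$ and $2^{1/r}<\sqrt{2\Delta}$. For $n\ge1$ and every $r$, this gives

$$\|X_n\|_r\le C_rs_n,\qquad\text{and hence}\qquad\mathbb E|X_n|\ge cs_n. \tag{14}$$

For $f>0$ let $n_*$ be the largest $n$ with $2^nf\le1$. By (11), (14) and the Paley–Zygmund inequality, there is a fixed $n_0$ such that

$$m_n^-\ge cs_n,\qquad\mathbb P(X_n\le-cs_n)\ge c\qquad(n_0\le n\le n_*). \tag{15}$$

The thermal mean number of contacts, $N_n=\partial X_n/\partial\ln k$, obeys

$$N_0=1,\qquad N_{n+1}=(N_n+N_n')\,\frac{e^\Sigma}{e^\Sigma+B/4}.$$

Thus $2\Delta\,\mathbb EN_n\le\mathbb EN_{n+1}\le2\,\mathbb EN_n$, and $P_0\le2^{-n}\mathbb EN_n$ for every $n$. Another use of (3) gives $\|N_n\|_2\le C\,\mathbb EN_n$. By Cauchy–Schwarz there is a constant $T$ with $\mathbb E[N_n;X_n\le Ts_n]\ge\frac12\mathbb EN_n$.

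Choose $\ell$ with $(2^\ell-1)c\ge T$, where $c$ is the constant in (15). In a unit of level $n+\ell$, require $B=1$ at the top and $B=0$ at the other nodes above level $n$. Require also that all level-$n$ sub-units except the first have $X\le-cs_n$. This event has probability bounded below and is independent of the first sub-unit.

If moreover the first sub-unit has $X\le Ts_n$, then $\Sigma\le0$ at the top, and the number of contacts is multiplied by at most $4/5$. Therefore

$$\mathbb EN_{n+\ell}\le(1-c')\,2^\ell\,\mathbb EN_n\qquad(n_0\le n\le n_*),$$

with $c'>0$. Iterating up to $n_*$ gives $df/d\delta\le Cf^\kappa$ for some $\kappa\in(0,1)$. Integration yields $f\le C\delta^{1/(1-\kappa)}$, which completes (a).

*(v) Part (c).* Now $g<\Delta$. Choose $b$ with $\max(1,2g)<b<2\Delta$, then $r\ge2$ with $2^{1/r}<b$, and $\eta>0$ with $2(g+2\eta)<b$. We first establish a finite-size criterion. For sufficiently small $\epsilon$,

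$$m_n^-\ge\epsilon^{-2}\ \text{ and }\ \|X_n^+\|_r\le\epsilon\,m_n^-\ \text{ for some } n\ge1\quad\Longrightarrow\quad f=0. \tag{16}$$

By (14) and the Paley–Zygmund inequality, there is $c_0>0$ such that $\mathbb P(X_i\le-m_i^-/2)\ge c_0$ whenever $i\ge1$ and $m_i^-\ge m_i^+$. Fix $\ell$ with $\varphi^{\circ\ell}(1-c_0)\le g+\eta$. Write $M=m_n^-$. We prove by induction that

$$m_{n+i}^+\le2^{\ell+1}\epsilon Mb^i. \tag{17}$$

For $i\le\ell$ this follows from (10). Assume it holds up to some $i\ge\ell$. Below, $C$ does not depend on $\epsilon$.

By (3), $\|X_{n+i}^+\|_r\le C\epsilon Mb^i$. The event $B=0$ gives $m_{l+1}^-\ge2\Delta(m_l^--m_l^+)$ at every level $l$. Since $b<2\Delta$, it follows for small $\epsilon$ that

$$m_{n+i'}^-\ge\tfrac12M(2\Delta)^{i'}\ge m_{n+i'}^+\qquad(i'\le i).$$

Put $\tau=M(2\Delta)^{i-\ell}/8$. Each of the $2^\ell$ sub-units of level $n+i-\ell$ has $X\le-2\tau$ with probability at least $c_0$. With probability at least $1-\varphi^{\circ\ell}(1-c_0)$, one such sub-unit is joined to the top by nodes with $B=0$. In that case

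$$X_{n+i}\le-2\tau+\sum_{\text{sub-units}}(X^++1).$$

The sum has mean at most $C\epsilon\tau$. By Markov's inequality, $\mathbb P(X_{n+i}>-\tau)\le g+2\eta$ for small $\epsilon$. Using $\Sigma^+=(X^+-X'^-)^++(X'^+-X^-)^+$, we conclude that

$$m_{n+i+1}^+\le2(g+2\eta)\,m_{n+i}^++\frac{2\|X_{n+i}^+\|_2^2}{\tau}+1\le2(g+2\eta)\,m_{n+i}^++C\epsilon^2Mb^i .$$

For small $\epsilon$ this closes the induction. Since $b<2$, (17) and (11) give $f=0$, proving (16).

Now let $k>k_c$, so that the hypothesis of (16) fails at every level. Enlarging $n_0$ if necessary, (15) gives $m_n^-\ge\epsilon^{-2}$, and hence $\|X_n^+\|_r\ge cs_n$, for $n_0\le n\le n_*$. By (14) and Paley–Zygmund, $\mathbb P(X_n\ge cs_n)\ge c$. Together with (15), this shows that gains and losses partly cancel:

$$\mathbb E\Sigma^-=2m_n^--2\,\mathbb E\min(X_n^+,X_n'^-)\le(2-c)\,m_n^- .$$

By (10), there is $b_1\in(1,2\Delta)$ such that $m_n^-\le Cb_1^n$ for $n\le n_*$.

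Take $n=n_*(k)$ and $k_c<k'<k$. Since $n_*(k')\ge n$, the last bound applies at $k'$. Also $\mathbb EN_n\ge(2\Delta)^n$ at every fugacity. Therefore

$$(2\Delta)^n\ln(k/k')\le\mathbb EX_n(k)-\mathbb EX_n(k')\le1+Cb_1^n .$$

Letting $k'\downarrow k_c$ gives $\delta\le C(b_1/2\Delta)^{n_*}\le Cf^{1/\nu'}$, with $\nu'=\ln2/\ln(2\Delta/b_1)$. This proves (c). ∎

In conclusion, self-affine roughness does not make depinning discontinuous in either of the two models where this effect was first reported. On the square lattice the contact fraction tends to zero at threshold at every temperature, for all even $p,q$ with $2\le p\le q-4$. On the diamond lattice it vanishes at least as fast as a power for every $0<\Delta<1$, and the change from infinite to finite order occurs exactly at $(\sqrt5-1)/2$.

Several questions remain open. Theorem 1 gives no critical exponent and does not cover $q-p=2$. Theorem 2 does not decide whether the order is finite at $\Delta=\Delta_*$ or for $\Delta<3-2\sqrt2$. It would be of interest to know whether the square lattice also has a roughness that separates infinite from finite order.

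---

[1] G. Forgacs, R. Lipowsky and Th. M. Nieuwenhuizen, in *Phase Transitions and Critical Phenomena*, Vol. 14, edited by C. Domb and J. L. Lebowitz (Academic, London, 1991).

[2] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[3] G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006).

[4] H. Lacoin, *The rounding of the phase transition for disordered pinning with stretched exponential tails*, arXiv:1405.6875.

[5] G. Giugliarelli and A. L. Stella, Phys. Rev. E **53**, 5035 (1996); cond-mat/9507123.

[6] G. Giugliarelli and A. L. Stella, *Reentrant wetting transition of a rough wall*, cond-mat/9611131.

[7] G. Sartoni, A. L. Stella, G. Giugliarelli and M. R. D'Orsogna, Europhys. Lett. **39**, 633 (1997).

[8] A. L. Stella and G. Sartoni, *First order wetting of rough substrates and quantum unbinding*, cond-mat/9804016.

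[9] H. Li and M. Kardar, Phys. Rev. B **42**, 6546 (1990).

[10] B. Mallein and P. Miłoś, *Brownian motion and random walk above quenched random wall*, arXiv:1507.08578.

[11] Q. Berger and B. Massoulié, *Wetting on a wall and wetting in a well: overview of equilibrium properties*, arXiv:2309.02927.

[12] B. B. Mandelbrot, Phys. Scr. **32**, 257 (1985).

[13] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[14] Yu. V. Prokhorov, Theory Probab. Appl. **1**, 157 (1956).

[15] E. H. Hauge, Phys. Rev. A **46**, 4994 (1992).

[16] B. Derrida, V. Hakim and J. Vannimenus, J. Stat. Phys. **66**, 1189 (1992).

[17] B. Derrida and M. Retaux, J. Stat. Phys. **156**, 268 (2014).

[18] X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits and Z. Shi, Ann. Probab. **49**, 637 (2021); arXiv:1907.01601.

[19] G. Giacomin, H. Lacoin and F. L. Toninelli, Probab. Theory Relat. Fields **147**, 185 (2010).
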